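\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\etal}{\emph{et al.}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{A SHORT CONSTRUCTION OF\\ $O(k)$-ROBUST GEOMETRIC SPANNERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Fix $d\ge 1$, $\epsilon>0$ and $t>1$. Bose, Carmi, Dujmovi\'c, and Morin
  (arXiv:1812.09913) proved that every $n$-point set $P\subset\R^d$ carries a
  graph with $O(n\log^2 n\log\log n)$ edges in which deleting any set $F$ of
  vertices leaves paths of stretch at most $t$ between all pairs of points
  outside some set $F^+\supseteq F$ of size at most $(1+\epsilon)|F|$.  We give
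  a short proof from first principles, with $O(n\log^2 n)$ edges.  Each point
  picks random neighbours in $O(\log n)$ clusters of a few balanced quadtrees,
  one union bound handles every $F$, and a path is found by stepping into
  smaller and smaller clusters around its destination.

  An appendix gives a second, somewhat longer construction with $O(n\log n)$
  edges.  This is optimal, and improves the $O(n\log n(\log\log n)^6)$ bound of
  Buchin, Har-Peled, and Ol\'ah (arXiv:1811.06898).
\end{abstract}

\section{Introduction}

Let $G$ be a graph whose vertex set is a finite set $P\subset\R^d$, and give
each edge $pq$ its Euclidean length $\dist(p,q)$.  We write $\dist_G(p,q)$ for
the length of a shortest path from $p$ to $q$ in $G$, and call $G$ a
\emph{$t$-spanner} of $Y\subseteq P$ if
\[
   \dist_G(p,q)\le t\cdot\dist(p,q) \qquad\text{for all } p,q\in Y \enspace .
\]
Narasimhan and Smid \cite{ns} survey spanners and their uses.

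Bose, Dujmovi\'c, Morin, and Smid \cite{bdms} asked for sparse spanners in
which failed vertices do little harm to the others.  They call $G$ an
\emph{$f(k)$-robust $t$-spanner} if each $F\subseteq P$ has a superset $F^+$ of
size at most $f(|F|)$ such that $G-F$ is a $t$-spanner of $P\setminus F^+$.
When $f(k)=(1+\epsilon)k$, the spanner is called \emph{$\epsilon$-resilient},
or \emph{$\epsilon$-reliable}.  The main theorem of Bose, Carmi, Dujmovi\'c,
and Morin \cite{bcdm} is that such spanners exist with
$O(n\log^2 n\log\log n)$ edges.  Our purpose is to give a simple proof of that
theorem, in the following slightly stronger form.

\begin{thm}\label{thm:main}
  Let $d\ge 1$, $\epsilon>0$ and $t>1$ be constants.  Every set $P$ of $n$
  points in $\R^d$ has an $\epsilon$-resilient $t$-spanner with $O(n\log^2 n)$
  edges.
\end{thm}

Already on the line, $\Omega(n\log n)$ edges can be necessary \cite{bdms}.  The
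best earlier upper bound we know of is $O(n\log n(\log\log n)^6)$, due to
Buchin, Har-Peled, and Ol\'ah \cite{bho} and extended to doubling metrics by
Filtser and Le \cite{fl}.  Appendix~\ref{sec:optimal}, which the proof of
Theorem~\ref{thm:main} does not use, closes the remaining gap.

\begin{thm}\label{thm:optimal}
  Theorem~\ref{thm:main} holds with $O(n\log n)$ edges.
\end{thm}

The ingredients of our proof of Theorem~\ref{thm:main} have a long history,
although we prove everything we need.  Shifted quadtrees are standard
\cite{chan}.  We balance them as in the box-decomposition trees of Arya \etal\
\cite{bbd}, and the result separates pairs of points in the manner of a
semi-separated pair decomposition \cite{varadarajan,abfg}.  Routing through
nested clusters around the destination appears in work of Plaxton \etal\
\cite{prr} and, with random links, of Kleinberg \cite{kleinberg}.  Giving up on
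clusters with too many faults, and on vertices with too many lost neighbours,
goes back at least to Leighton and Maggs \cite{lm}; see also Upfal
\cite{upfal}.  The closest earlier work is \cite{bcdm}, which already combines
random neighbours, centroids and the abandonment of dense clusters.

The two earlier proofs grow large reachable sets from both ends of the desired
path until the sets are joined by an edge.  In \cite{bcdm} this takes a
well-separated pair decomposition, two kinds of expanders, and density
thresholds that change from level to level.  The proof in \cite{bho}, the
simpler of the two, builds a resilient spanner on the line from layers of
expanders, transfers it to $\R^d$ by locality-sensitive orderings \cite{chj},
and shortens the resulting paths in $O(\log\log n)$ rounds, each of which
abandons more points.  We instead follow a single walk, and \emph{every cluster
it steps into contains its destination}.  So the intermediate points may lie in
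badly damaged clusters of their own, and the damage test is applied only once,
with one constant threshold.  There are no reachable sets to track and no
reduction to one dimension.

Section~\ref{sec:background} proves two elementary lemmas, and
Section~\ref{sec:construction} builds the spanner from them.

\section{Background}\label{sec:background}

We may assume that $n\ge 2$, that $\epsilon\le 1$ and, after scaling and
translating, that $P\subset[1/3,2/3)^d$.

\subsection{Random Links}

A \emph{link} is a pair $(x,S)$ with $x\in P$ and
$\emptyset\neq S\subseteq P$.  It represents the wish to step from $x$ to some
point of $S$.  Fix $\delta\in(0,1)$.  For $X\subseteq P$, say that $S$ is
\emph{$X$-dense} if $|S\setminus X|<\delta|S|$.  The next lemma is a variant of
the usual random construction of expanders.  It holds for any collection of
links.

\begin{lem}\label{lem:links}
  For any set of $m\ge 1$ links, there is a graph $G$ on $P$ with
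  $O(\delta^{-2}m\log(mn))$ edges such that every $F\subseteq P$ has a superset
  $X\subseteq P$, $|X|\le(1+\delta)|F|$, with this property: if $(x,S)$ is one
  of the links, $x\notin X$, and $S$ is not $X$-dense, then $S\setminus X$
  contains $x$ or a neighbour of $x$.
\end{lem}

\begin{proof}
  For each link $(x,S)$, draw $\Delta=\lceil\delta^{-2}\ln(4mn)\rceil$ uniform
  samples from $S$, all independently, and join $x$ to those that differ from
  $x$.  Say that $X$ \emph{blocks} $(x,S)$ if $x\notin X$, $S$ is not
  $X$-dense, and all samples of this link lie in $X$.  A fixed set blocks a
  fixed link with probability at most
  $(1-\delta)^\Delta\le(4mn)^{-1/\delta}$.

  Given $F$, start with $X=F$ and, as long as $X$ blocks some link $(x,S)$, add
  $x$ to $X$.  The final set $X$ blocks no link, which is the required
  property.  It remains to bound its size.

  The empty set blocks nothing, so let $|F|=k\ge 1$ and put
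  $j=\lfloor\delta k\rfloor+1$.  If more than $\delta k$ points are added, then
  there are distinct links $(x_1,S_1),\ldots,(x_j,S_j)$ such that
  $F\cup\{x_1,\ldots,x_{i-1}\}$ blocks $(x_i,S_i)$ for each $i$.  For a fixed
  $F$ and a fixed sequence of distinct links, these $j$ events depend on
  disjoint sets of samples, so they are independent.  Since
  $j/\delta\ge\max\{j,k\}$, the probability that this happens for some $F$ of
  size $k$ and some sequence is at most
  \[
     n^k m^j(4mn)^{-j/\delta}\le 4^{-k} \enspace .
  \]
  As $\sum_{k\ge1}4^{-k}<1$, some choice of samples works for every $F$.
\end{proof}

\subsection{Shifted Dyadic Cubes}

A \emph{shift} is a vector $v\in\{0,1/3\}^d$, and a \emph{$v$-cube} is a set
$v+2^k(z+[0,1)^d)$ with $k\in\Z$ and $z\in\Z^d$.  Each $v$-cube is partitioned
by $2^d$ $v$-cubes of half its side length, its \emph{children}.  Any two
$v$-cubes are nested or disjoint, and $v+[0,1)^d$ contains $P$.  For
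$C\subseteq P$, let $\sigma_v(C)$ be the side length of the smallest $v$-cube
containing $C$, with $\sigma_v(C)=0$ if $C$ is a single point.  Thus
$\diam(C)\le\sqrt d\,\sigma_v(C)$.  The following converse for pairs is the
well-known \emph{one-third trick}.

\begin{lem}\label{lem:shift}
  For any distinct $p,q\in P$, some shift $v$ satisfies
  $\sigma_v(\{p,q\})\le 6\dist(p,q)$.
\end{lem}

\begin{proof}
  Let $r=\max_i|p_i-q_i|<1/3$, and choose the integer $k\ge 0$ with
  $2^{-k}/6\le r<2^{-k}/3$.  Since $3$ does not divide $2^k$, the sets
  $2^{-k}\Z$ and $1/3+2^{-k}\Z$ are at distance $2^{-k}/3>r$ from each other.
  So, for each $i$, the closed interval between $p_i$ and $q_i$ avoids
  $v_i+2^{-k}\Z$ for some $v_i\in\{0,1/3\}$.  Then $p$ and $q$ lie in one
  $v$-cube of side length $2^{-k}\le 6r$.
\end{proof}

\section{The Construction}\label{sec:construction}

We proceed in two steps.
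\begin{enumerate}
  \item For each shift, we split $P$ recursively into clusters so that every
  split halves both the number of points and the enclosing cube.  The first
  halving keeps the graph sparse, and the second keeps the paths short.
  \item We link each point to all clusters that lie a fixed number of levels
  below one of its own clusters, and apply Lemma~\ref{lem:links}.
\end{enumerate}

\subsection{Splitting the Point Set}

\begin{clm}\label{clm:split}
  For each shift $v$ there are partitions $\cP_0=\{P\},\cP_1,\cP_2,\ldots$ of
  $P$, each refining the one before, with the following properties.  Here
  $C_i(x)$ denotes the part of $\cP_i$ that contains $x$.
  \begin{enumerate}
    \item[(P1)] Each part of $\cP_i$ contains at most $2^{d+1}$ parts of
    $\cP_{i+1}$, and all parts of $\cP_i$ are single points when
    $i\ge\log_2 n$.
    \item[(P2)] Any two distinct points of $P$ can be named $p$ and $q$ so
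    that, for some $i$, we have $p\in C_i(q)$ and
    $\sigma_v(C_{i+j}(q))\le 2^{-j}\sigma_v(\{p,q\})$ for all $j\ge 1$.
  \end{enumerate}
\end{clm}

\begin{proof}
  Single points are not split.  To split a part $C$ with $|C|\ge 2$, let $Q$ be
  the smallest $v$-cube containing $C$, and let $R\subseteq Q$ be a smallest
  $v$-cube containing more than half the points of $C$.  Split $C\cap R$ among
  the children of $R$, split $C\setminus R$ among the children of $Q$, and
  discard empty pieces.  There are at most $2^{d+1}$ pieces and, by the choice
  of $R$, each has at most $|C|/2$ points.  This proves (P1).  Each piece also
  lies in a child of $Q$, so $\sigma_v$ at least halves at every split.

  It therefore suffices to prove (P2) for $j=1$.  Let $i$ be the last index at
  which the two points share a part $C$, and let $Q$ and $R$ be the cubes used
  to split $C$.  If one of the points is in $R$, name it $q$ and let $D$ be the
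  child of $R$ containing it.  Otherwise, name either point $q$ and let $D$ be
  the child of $Q$ containing it.  In both cases $C_{i+1}(q)\subseteq D$ and
  $p\notin D$.  So every $v$-cube containing $p$ and $q$ strictly contains $D$,
  and $\sigma_v(C_{i+1}(q))\le\sigma_v(\{p,q\})/2$.
\end{proof}

We call the parts of these partitions, over all levels and all shifts,
\emph{clusters}.  Two clusters of the same shift are nested or disjoint.

\subsection{Descending to the Destination}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\delta=\epsilon/2^{d+2}$, and fix an integer $s\ge 1$ with
  $24\sqrt d/2^s\le t-1$.  For each shift, each $x\in P$ and each $i\ge 0$,
  take all links $(x,S)$ with $S\in\cP_{i+s}$ and $S\subseteq C_i(x)$.  By
  (P1), each of these choices gives at most $2^{(d+1)s}$ links, and the only
  link with $i\ge\log_2 n$ is $(x,\{x\})$.  So there are $O(n\log n)$ links,
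  and the graph $G$ that Lemma~\ref{lem:links} provides for them has
  $O(n\log^2 n)$ edges.

  Given $F\subseteq P$, take $X$ from Lemma~\ref{lem:links} and let $F^+$ be
  the union of all $X$-dense clusters.  Single points are clusters, so
  $F\subseteq X\subseteq F^+$.  For each of the $2^d$ shifts, the maximal
  $X$-dense clusters are disjoint, and each of them, $S$, satisfies
  $|S\setminus X|\le\frac{\delta}{1-\delta}|S\cap X|\le 2\delta|S\cap X|$.
  Hence
  \[
     |F^+|\le(1+2^{d+1}\delta)|X|
          \le(1+\epsilon/2)(1+\delta)|F|\le(1+\epsilon)|F| \enspace .
  \]

  Now consider two distinct points of $P\setminus F^+$.  Choose $v$ by
  Lemma~\ref{lem:shift}, and then the names $p,q$ and the index $i$ by (P2).
  Put $S_j=C_{i+js}(q)$ for $j\ge 0$.  Then $p\in S_0$ and
  \begin{equation}\label{eq:shrink}
     \diam(S_j)\le 6\sqrt d\,2^{-js}\dist(p,q)
        \qquad\text{for all } j\ge 1 \enspace .
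  \end{equation}
  No $S_j$ is $X$-dense, because it contains $q\notin F^+$.  Start at
  $x_0=p\in S_0\setminus X$.  Whenever $x_{j-1}\in S_{j-1}\setminus X$, the
  pair $(x_{j-1},S_j)$ is a link, so Lemma~\ref{lem:links} gives a point
  $x_j\in S_j\setminus X$ that is equal or adjacent to $x_{j-1}$.  Eventually
  $S_j=\{q\}$, so this is a walk from $p$ to $q$ in $G-F$.  By the triangle
  inequality through $q$ and by \eqref{eq:shrink}, its length is
  \[
     \sum_{j\ge1}\dist(x_{j-1},x_j)
       \le\dist(p,q)+2\sum_{j\ge1}\dist(x_j,q)
       \le\bigl(1+24\sqrt d/2^s\bigr)\dist(p,q)
       \le t\cdot\dist(p,q) \enspace . \qedhere
  \]
\end{proof}

\section{Discussion}

One logarithm in Theorem~\ref{thm:main} is the depth of the partitions.  The
other pays for the union bound in Lemma~\ref{lem:links}, which spends a factor
of $n$ on each point of $F$.  Appendix~\ref{sec:optimal} avoids the second
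logarithm at the price of returning to paths grown from both ends.

The walks above have $O(\log n)$ edges and avoid $X$, but they may visit points
of $F^+\setminus X$.  We do not know whether $O(n\log n)$ edges suffice if the
paths must avoid all abandoned points, that is, if $G-F^+$ is required to be a
$t$-spanner of $P\setminus F^+$.

\appendix
\section{An Optimal Construction}\label{sec:optimal}

Here we prove Theorem~\ref{thm:optimal}.  The plan is that of Buchin \etal\
\cite{bho}: order $P$ in a constant number of ways, and put a one-dimensional
resilient spanner on each order.  The new point is Lemma~\ref{lem:order}, which
chooses the orders so that the one-dimensional paths need no shortening.

\subsection{Doubling Along a Line}

A strictly monotone sequence of integers $x_0,\ldots,x_k$ is \emph{doubling} if
$|x_{i+1}-x_0|\ge 2|x_i-x_0|$ for all $i<k$.  The next lemma is essentially the
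one-dimensional theorem of \cite{bho}.  We prove it because we need the shape
of its paths.

\begin{lem}\label{lem:line}
  For each constant $\eta>0$ there is a graph $H$ on $[n]=\{1,\ldots,n\}$ with
  $O(n\log n)$ edges such that every $F\subseteq[n]$ has a superset $F^+$,
  $|F^+\setminus F|\le\eta|F|$, with this property: any $p<q$ in
  $[n]\setminus F^+$ are joined in $H-F$ by a path
  $p=x_0<\cdots<x_k<y_k<\cdots<y_0=q$ in which $x_0,\ldots,x_k$ and
  $y_0,\ldots,y_k$ are doubling.
\end{lem}

\begin{proof}
  Fix an integer $K\ge 4+8/\eta$ and let $\gamma=1/(4K^2)$.  Any set of at most
  $N$ vertices carries a graph with $O(N)$ edges that has an edge between any
  two disjoint subsets of size at least $\gamma N$.  Indeed,
  $\lceil 2N/\gamma^2\rceil$ random pairs of vertices miss a fixed pair of such
  subsets with probability at most $e^{-2N}$, and there are at most $3^N$ pairs
  of disjoint subsets.  For each $i\ge0$ with $K^i\le n$, put such a graph,
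  with $N=4K^{i+1}$, on each nonempty set $[n]\cap(jN/2,\,jN/2+N]$,
  $j=0,1,2,\ldots$\,.  This takes $O(n)$ edges for each $i$, and the union $H$
  satisfies:
  \begin{itemize}
    \item[$(*)$] If $i\ge0$ and $K^i\le n$, then $H$ has an edge between any
    two disjoint sets of size at least $K^{i-1}$ whose union lies among
    $2K^{i+1}$ consecutive integers.
  \end{itemize}

  Let $F^+$ be the union of all intervals $I$ of $[n]$ with
  $|I\setminus F|<4|I|/K$.  It contains $F$.  Each such interval has
  $|I\setminus F|\le\frac{4}{K-4}|I\cap F|$, and a minimal subfamily with the
  same union covers no point more than twice.  So
  $|F^+\setminus F|\le\frac{8}{K-4}|F|\le\eta|F|$.

  Given $p<q$ outside $F^+$, let $k\ge0$ be the largest integer with
  $2K^k\le q-p+1$.  Let $R_0=\{p\}$.  For $1\le i\le k$, let
  $S_i=\{x\notin F: 2K^{i-1}\le x-p<K^i\}$, and let $R_i$ be the set of points
  of $S_i$ with a neighbour in $R_{i-1}$.  Since $p\notin F^+$, the interval
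  $[p,p+K^i)$ has at least $4K^{i-1}$ points outside $F$, so
  $|S_i|\ge 2K^{i-1}$.  Now $|R_i|\ge K^{i-1}$ by induction: $R_{i-1}$ and
  $S_i\setminus R_i$ are disjoint and have no edge between them, so $(*)$ with
  index $i-1$ gives $|S_i\setminus R_i|<K^{i-2}$.

  Define $R'_0,\ldots,R'_k$ symmetrically, moving left from $q$.  By the choice
  of $k$, the set $R_k$ lies to the left of $R'_k$, and $(*)$ gives an edge
  $x_ky_k$ between them.  Tracing back through points $x_i\in R_i$ and
  $y_i\in R'_i$ yields the path.
\end{proof}

\subsection{Ordering the Leaves}

\begin{lem}\label{lem:order}
  Let $T$ be a rooted tree with $n$ leaves in which each node has at most two
  children.  The leaves can be numbered $1,\ldots,n$ so that the leaves below
  each node form an interval and the following holds.  For every doubling
  sequence $x_0,\ldots,x_k$ in $[n]$, every node $u$ and every $j\ge0$, at most
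  $(j+1)^2$ of the steps $x_ix_{i+1}$ have their lowest common ancestor exactly
  $j$ levels below $u$.
\end{lem}

\begin{proof}
  From the top down, we give each node an interval and a direction, starting
  with $[n]$ directed to the right.  Let $u$ have children $a$ and $b$ with
  $n_a\ge n_b$ leaves, treating a missing child as having none.  In the
  direction of $u$, place $a$ first and $b$ second.  Give $a$ the direction of
  $u$, and give $b$ the \emph{opposite} direction.

  Let $N_j(u)$ be the number of steps in question.  It is $0$ if $u$ is a leaf.
  Otherwise $N_0(u)\le 1$, since the sequence is monotone, and
  $N_j(u)=N_{j-1}(a)+N_{j-1}(b)$ for $j\ge1$.  With respect to the direction of
  $u$, the point $x_0$ lies before, after, or inside the interval of $u$.  We
  bound $N_j(u)$ in each case by induction on $j$.
  \begin{enumerate}
    \item \emph{If $x_0$ is before $u$, then $N_j(u)\le 1$.}  The distances
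    from $x_0$ to the leaves of $b$ lie in $(c,c+n_b]$ for some
    $c\ge n_a\ge n_b$.  So $b$ contains at most one term of the sequence, and
    $N_{j-1}(b)=0$.  Also, $x_0$ is before $a$.
    \item \emph{If $x_0$ is after $u$, then $N_j(u)\le j+1$.}  Here $x_0$ is
    after $a$ and before $b$, so these children contribute at most $j$ and $1$.
    \item \emph{If $x_0$ is inside $u$, then $N_j(u)\le(j+1)^2$.}  Here $x_0$
    is inside one child and outside the other, so these children contribute at
    most $j^2$ and $j$. \qedhere
  \end{enumerate}
\end{proof}

\subsection{Pairing the Subcubes}

The trees to which we apply Lemma~\ref{lem:order} are a version of dumbbell
trees \cite{admss} and of the trees behind locality-sensitive orderings
\cite{chj}.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
  Let $c=\sum_{j\ge0}(j+1)^2\,2^{-\lfloor j/(d+1)\rfloor}$, which is finite,
  and fix an integer $s\ge1$ with $6(4c+3)\sqrt d/2^s\le t-1$.  A cube of side
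  length $\ell$ consists of $2^{ds}$ \emph{subcubes} of side length $\ell/2^s$.
  We build one tree for each shift $v$, each $r\in\{0,\ldots,s-1\}$, and each
  pair of distinct subcube positions.  The number $M$ of trees is a constant.

  The root is the cube $v+[0,2^r)^d$, and a cube $Q$ is expanded as follows.
  Let $A$ and $B$ be its subcubes in the two chosen positions.  One child of
  $Q$ is $A\cup B$, and this node has children $A$ and $B$.  The other child is
  $Q\setminus(A\cup B)$.  We bisect it for $ds$ levels along the dyadic
  hyperplanes of $Q$, cycling through the coordinates, until the remaining
  subcubes are reached.  Each subcube is then expanded in the same way.  Nodes
  containing no point of $P$ are deleted, and a node containing just one
  becomes a leaf.  It takes at most $d+1$ levels to halve the enclosing cube,
  so a node $j$ levels below a cube of side length $\ell$ has diameter at most
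  $\sqrt d\,\ell\,2^{-\lfloor j/(d+1)\rfloor}$.

  For each tree, number $P$ by Lemma~\ref{lem:order} and apply
  Lemma~\ref{lem:line} with $\eta=\epsilon/M$.  Let $G$ be the union of the $M$
  graphs, so that $G$ has $O(n\log n)$ edges.  Given $F$, let $F^+$ be the
  union of the $M$ supersets, so that $|F^+|\le(1+\epsilon)|F|$.

  Let $p,q\in P\setminus F^+$ be distinct.  Choose $v$ by
  Lemma~\ref{lem:shift}, and let $Q$ be the smallest $v$-cube containing both
  points.  Its side length $\ell$ is at most $1$ and at most $6\dist(p,q)$, and
  $p$ and $q$ lie in distinct subcubes $A$ and $B$ of $Q$.  Take the tree for
  $v$, for the positions of $A$ and $B$, and for the value of $r$ that makes
  $2^r/\ell$ a power of $2^s$.  In this tree $A$ and $B$ are siblings, so their
  points form two adjacent intervals.

  The path between $p$ and $q$ given by Lemma~\ref{lem:line} is monotone.  So
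  it stays in $A\cup B$ and has exactly one edge between $A$ and $B$.  That
  edge has length at most $\dist(p,q)+2w$, where $w=\sqrt d\,\ell/2^s$.  Every
  other edge lies within $A$ or within $B$.  It is either the middle edge
  $x_ky_k$, which then has length at most $w$, or a step of one of the two
  doubling sequences.  By Lemma~\ref{lem:order}, the steps of one sequence
  within one of the two cubes have total length at most $cw$.  Therefore
  \[
     \dist_{G-F}(p,q)\le\dist(p,q)+(4c+3)w\le t\cdot\dist(p,q)
     \enspace . \qedhere
  \]
\end{proof}

\end{document}
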